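\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\CO{{\mathcal{O}}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Gal{\mathrm{Gal}}
\def\IBr{\mathrm{IBr}}
\def\Ind{\mathrm{Ind}}
\def\Irr{\mathrm{Irr}}
\def\Res{\mathrm{Res}}
\def\tenO{\otimes_{\mathcal{O}}}

\title{On Galois automorphisms and $p$-parts of conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20C15, 20C20}
\keywords{Finite group, block, conductor, Galois automorphism, endopermutation module}

\begin{document}

\begin{abstract}
Linckelmann proved that the generalised decomposition numbers of a generalised
character determine the $p$-part of its conductor, and that this $p$-part is
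invariant under isotypies and under stable equivalences of Morita type whose
source is an endopermutation module with integer character values. We give short
proofs of these results by comparing stabilisers in a Galois group. For stable
equivalences, an elementary computation of the character of the bimodule replaces
all use of source algebras, fusion systems and pointed groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\CO$ is a complete discrete valuation ring whose residue field has
prime characteristic $p$ and whose field of fractions $K$ has characteristic zero.
We write $\zeta_r$ for a primitive $r$-th root of unity. The letters $G$ and $G'$
stand for finite groups. We fix a positive integer $n=p^am$, with $m$ prime to $p$,
which is divisible by $|G|$ and $|G'|$, and we assume that $\zeta_n\in K$.

\medskip
We write $G_p$ for the set of $p$-elements and $G_{p'}$ for the set of $p'$-elements
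of $G$, and $\Irr(G)$, $\IBr(G)$ for the sets of irreducible ordinary and Brauer
characters, with values in $K$. The {\em generalised decomposition numbers} of
$\chi\in\Z\Irr(G)$ at $u\in G_p$ are the unique scalars $d^u_{\chi,\varphi}$ satisfying
\begin{equation}\label{gendec}
\chi(us)=\sum_{\varphi\in\IBr(C_G(u))} d^u_{\chi,\varphi}\,\varphi(s)
\qquad\text{for all } s\in C_G(u)_{p'}.
\end{equation}
They were introduced by Brauer \cite{Brauer}, and they lie in $\Q(\zeta_{p^a})$;
see \cite[\S 5.15]{LiBookI}. The {\em conductor} $c(S)$ of a subset $S$ of
$\Q(\zeta_n)$ is the least positive integer $r$ with $S\subseteq\Q(\zeta_r)$, and
$c(S)_p$ is its $p$-part. We write $c(\chi)$ for the conductor of the set of values
of $\chi$.

\medskip
The purpose of this note is to give simpler proofs of the three theorems of
Linckelmann's paper \cite{Li26}. The first of these is the basis of the other two
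in that paper.

\begin{Theorem}[{\cite[Theorem 1.1]{Li26}}]\label{thmA}
Let $\chi\in\Z\Irr(G)$, and let $D$ be the set of all $d^u_{\chi,\varphi}$, where
$u\in G_p$ and $\varphi\in\IBr(C_G(u))$. Then $c(\chi)_p=c(D)$.
\end{Theorem}

The proof in \cite{Li26} establishes two inequalities, one of them by inverting
\eqref{gendec} with the help of projective characters and Brauer's reciprocity. In
Section \ref{AB-Section} we obtain the equality in one step from the uniqueness in
\eqref{gendec}, by letting the group
$$\Gamma=\Gal(\Q(\zeta_n)/\Q(\zeta_m))$$
act on that equation. The same section contains the proof of the next result.

\begin{Theorem}[{\cite[Theorem 1.4]{Li26}}]\label{thmB}
Let $B$ be a block of $\CO G$ and $B'$ a block of $\CO G'$. Any bijection
$\Irr(B)\to\Irr(B')$ which comes from an isotypy preserves the $p$-parts of conductors.
\end{Theorem}

Most of the work in \cite{Li26} goes into the third theorem, and this is where the
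saving is largest. For a block $B$ of $\CO G$, let $L^0(B)$ be the group of all
$\psi\in\Z\Irr(B)$ which are zero on $G_{p'}$. For a $B'$-$B$-bimodule $M$, let
$\Phi_M:\Z\Irr(B)\to\Z\Irr(B')$ be the map given by $M\otimes_B-$. If $M$ induces a
stable equivalence of Morita type, then $\Phi_M$ restricts to an isometry
$L^0(B)\cong L^0(B')$; we recall the reason in Lemma \ref{L0}.

\begin{Theorem}[{\cite[Theorem 1.5]{Li26}}]\label{thmC}
Let $B$ be a block of $\CO G$ and $B'$ a block of $\CO G'$. Suppose that the
indecomposable $B'$-$B$-bimodule $M$ induces a stable equivalence of Morita type, and
that the $\CO(G'\times G)$-module $M$ has a source $V$ which is an endopermutation
module with a $\Z$-valued character.
\begin{itemize}
\item[{\rm (i)}] We have $c(\Phi_M(\psi))_p=c(\psi)_p$ for all $\psi\in\Z\Irr(B)$.
\item[{\rm (ii)}] If $\Phi:\Z\Irr(B)\cong\Z\Irr(B')$ is an isometry which agrees with
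$\Phi_M$ on $L^0(B)$, then $c(\Phi(\psi))_p=c(\psi)_p$ for all $\psi\in\Z\Irr(B)$.
\end{itemize}
\end{Theorem}

The proof in \cite{Li26} starts from Puig's structure theorem for such bimodules
\cite{Puig}. It then matches the local points on two source algebras, using the fusion
stability of $V$, in order to compare generalised decomposition numbers one at a
time. Our proof, in Section \ref{C-Section}, uses none of this, and it does not
depend on Theorem \ref{thmA}. The hypothesis on $V$ enters only through the following
statement, which involves neither blocks nor equivalences. It is proved in Section
\ref{endo-Section} from Mackey's formula and the Krull--Schmidt Theorem.

\begin{Proposition}\label{prop}
Let $H$ be a finite group of exponent dividing $n$, let $P$ be a $p$-subgroup of $H$,
and let $V$ be an endopermutation $\CO P$-module with a $\Z$-valued character. Then
the character of any direct summand of $\Ind_P^H(V)$ has values in $\Z[\zeta_m]$.
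\end{Proposition}

The proofs show in addition that isotypies and the maps $\Phi_M$ and $\Phi$ commute
with the action of $\Gamma$.

\begin{Remark}
Several of the ideas below have been used before. The action of $\Gamma$ on
generalised decomposition numbers is classical and goes back to Brauer; the case
$c(\chi)_p=1$ of Theorem \ref{thmA} is quoted as well known in \cite{Li25}. Detecting
$c(\chi)_p$ by subgroups of $\Gamma$ is also standard. Our proof of Theorem \ref{thmB}
rests on the same property of isotypies as the one in \cite{Li26}.

The closest precedent for our proof of Theorem \ref{thmC} is the work of Kessar and
Linckelmann \cite{KLdescent}. They observe that a character bijection commutes with
the Galois automorphisms fixing the associated bicharacter
\cite[Proposition 2.6]{KLdescent}. They also show that an equivalence with
endopermutation source can be replaced by one defined over an unramified ring
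\cite[Theorem 1.13]{KLdescent}, by an argument which relies on the classification of
endopermutation modules. Proposition \ref{prop} makes descent of the bimodule
unnecessary for our purpose. For Morita equivalences, Theorem \ref{thmC} can also be
deduced from Theorem \ref{thmB} and a theorem of Huang \cite[Theorem 1.4]{Huang},
extending earlier work of Huang and Zhou, which constructs an isotypy in Brou\'e's
sense by means of slash functors.
\end{Remark}

\begin{Remark}
Theorem \ref{thmC} covers Morita equivalences with an endopermutation source whose
character is $\Z$-valued. The condition on the character does not appear in the
statement of \cite[Corollary 1.3]{Li26}, but it is needed there, by the example which
follows \cite[Theorem 1.5]{Li26}. Indeed, let $P$ be cyclic of order $p^b>2$, let $V$
be a faithful $\CO P$-module of rank one, and let $\Delta P$ be the diagonal subgroup
of $P\times P$. The Morita self-equivalence of $\CO P$ given by
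$\Ind_{\Delta P}^{P\times P}(V)$ takes the trivial character to a character of
conductor $p^b$.
\end{Remark}

\section{Proof of Theorem \ref{thmA} and Theorem \ref{thmB}}\label{AB-Section}

Since $\Q(\zeta_r)\cap\Q(\zeta_t)=\Q(\zeta_{\gcd(r,t)})$, a subset $S$ of
$\Q(\zeta_n)$ lies in $\Q(\zeta_r)$ precisely if $c(S)$ divides $r$. Hence, for
$0\leq b\leq a$, we have $c(S)_p\leq p^b$ precisely if $S$ is fixed elementwise by the
subgroup $\Gal(\Q(\zeta_n)/\Q(\zeta_{p^bm}))$ of $\Gamma$. Thus
\begin{equation}\label{stab}
c(S)_p\ \text{ depends only on the elementwise stabiliser of $S$ in $\Gamma$.}
\end{equation}
For $\sigma\in\Gamma$ and $\chi\in\Z\Irr(G)$ we write $\sigma\chi$ for the generalised
character $g\mapsto\sigma(\chi(g))$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply $\sigma\in\Gamma$ to \eqref{gendec}. The values $\varphi(s)$ lie in
$\Q(\zeta_m)$, so they are fixed, and uniqueness gives
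\begin{equation}\label{equiv}
d^u_{\sigma\chi,\varphi}=\sigma(d^u_{\chi,\varphi}).
\end{equation}
Every element of $G$ has the form $us$ as in \eqref{gendec}, so a generalised
character is determined by its generalised decomposition numbers. Therefore $\sigma$
fixes $\chi$ if and only if it fixes every element of $D$. By \eqref{stab} we have
$c(\chi)_p=c(D)_p$, and this equals $c(D)$ because $D\subseteq\Q(\zeta_{p^a})$.
\end{proof}

The group $\Gamma$ permutes $\Irr(G)$, so it preserves the scalar product on
$\Z\Irr(G)$. It fixes all character values at $p'$-elements. In particular, for
$\chi\in\Irr(G)$ the characters $\chi$ and $\sigma\chi$ have the same Brauer
constituents, and hence lie in the same block. Thus, for any block $B$ of $\CO G$, the
groups $\Z\Irr(B)$ and $L^0(B)$ are $\Gamma$-stable, and
\begin{equation}\label{diff}
\sigma\psi-\psi\in L^0(B)\qquad\text{for all }\sigma\in\Gamma,\ \psi\in\Z\Irr(B).
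\end{equation}

\begin{Lemma}\label{crit}
Let $T:\Z\Irr(B)\to\Z\Irr(B')$ be a group homomorphism which commutes with $\Gamma$
and is injective on $L^0(B)$. Then $c(T(\psi))_p=c(\psi)_p$ for all $\psi\in\Z\Irr(B)$.
\end{Lemma}

\begin{proof}
We have $\sigma T(\psi)-T(\psi)=T(\sigma\psi-\psi)$ for $\sigma\in\Gamma$. By
\eqref{diff}, this is zero if and only if $\sigma\psi=\psi$. Now use \eqref{stab}.
\end{proof}

A {\em $B$-Brauer element} is a pair $(u,e)$, where $u\in G_p$ and $e$ is a block of
$\CO C_G(u)$ which induces to $B$. Let $I:\Z\Irr(B)\cong\Z\Irr(B')$ be the perfect
isometry of an isotypy, in the sense of Brou\'e \cite[D\'efinition 4.6]{Broue} or in
the weaker sense of Sambale \cite[Section 7]{Sambale}. We need only the compatibility
of $I$ with generalised decomposition maps, which in coordinates reads as follows.
For each $(u',e')$ in a set of representatives of the conjugacy classes of $B'$-Brauer
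elements, there are a $B$-Brauer element $(u,e)$ and integers $a_{\varphi,\varphi'}$
such that
\begin{equation}\label{isotypy}
d^{u'}_{I(\psi),\varphi'}=\sum_{\varphi\in\IBr(e)}a_{\varphi,\varphi'}\,d^u_{\psi,\varphi}
\qquad\text{for all }\psi\in\Z\Irr(B),\ \varphi'\in\IBr(e').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Brauer's Second Main Theorem, an element of $\Z\Irr(B')$ is determined by its
generalised decomposition numbers at the pairs $(u',\varphi')$ occurring in
\eqref{isotypy}. By \eqref{equiv} and \eqref{isotypy}, these numbers are the same for
$I(\sigma\psi)$ and $\sigma I(\psi)$. Thus $I$ commutes with $\Gamma$, and Lemma
\ref{crit} applies. On $\Irr(B)$, the induced bijection differs from $I$ only by signs,
which do not affect conductors.
\end{proof}

\section{On character values and endopermutation modules}\label{endo-Section}

Modules in this section are $\CO$-free of finite rank. We write $\chi_U$ for the
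character of $U$ and $U^*$ for its $\CO$-dual. For a finite $p$-group $P$, an
$\CO P$-module $U$ is an {\em endopermutation module} if $U\tenO U^*$ is a permutation
module \cite{Dade}. This property is clearly preserved by restriction and conjugation.
We use the standard fact that direct summands of permutation $\CO P$-modules are
permutation modules. It follows from the Krull--Schmidt Theorem, since transitive
permutation $\CO P$-modules are indecomposable.

The next lemma is related to the description of character values of endopermutation
modules in \cite[Proposition 52.3]{Thevenaz}. Its proof uses only the familiar device
of reading $\chi_U(u)\chi_U(u^{-1})$ as a number of fixed points.

\begin{Lemma}\label{cyclic}
Let $Q$ be a cyclic $p$-group, $R$ a subgroup of $Q$, and $U$ an endopermutation
$\CO R$-module with a $\Z$-valued character. Then every direct summand $W$ of
$E=\Ind_R^Q(U)$ has a $\Z$-valued character.
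\end{Lemma}

\begin{proof}
As $Q$ is abelian, $\chi_E$ is zero outside $R$, and $\Res^Q_R(E)$ is a direct sum of
$r=|Q:R|$ copies of $U$. Hence $\chi_E$ is $\Z$-valued, and
$$E\tenO E^*\cong\Ind_R^Q\bigl(U\tenO\Res^Q_R(E^*)\bigr)
\cong\Ind_R^Q(U\tenO U^*)^{\oplus r}$$
is a permutation module. Its direct summands are therefore permutation modules, so
their character values are non-negative integers.

Let $u\in Q$. The summand $W\tenO E^*$ shows that $\chi_W(u)\chi_E(u^{-1})$ is an
integer. If $\chi_E(u)\neq0$, then $\chi_E(u^{-1})=\chi_E(u)$ is a nonzero integer, so
the algebraic integer $\chi_W(u)$ is rational and lies in $\Z$. The summand
$W\tenO W^*$ and a complement of it show that
$$0\leq\chi_W(u)\chi_W(u^{-1})\leq\chi_E(u)\chi_E(u^{-1}).$$
If $\chi_E(u)=0$, then the middle term is zero. Its two factors are Galois conjugate,
so $\chi_W(u)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
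Let $N$ be a direct summand of $\Ind_P^H(V)$. Write $h\in H$ as $h=us=su$ with
$u\in H_p$ and $s\in H_{p'}$, and put $Q=\langle u\rangle$. By Mackey's formula,
$\Res^H_Q(N)$ is a direct summand of
$$\bigoplus_{x\in[Q\backslash H/P]}
\Ind^Q_{Q\cap{}^xP}\bigl(\Res^{{}^xP}_{Q\cap{}^xP}({}^xV)\bigr).$$
By the Krull--Schmidt Theorem, each indecomposable summand of $\Res^H_Q(N)$ is
isomorphic to a summand of one of these terms. So Lemma \ref{cyclic} implies that all
direct summands of $\Res^H_Q(N)$ have $\Z$-valued characters.

We have $s^m=1$, and $\CO$ contains $m^{-1}$ and $\zeta_m$. Thus $N$ is the direct sum
of the eigenspaces $N_\lambda$ of $s$, where $\lambda$ runs over the $m$-th roots of
unity. Since $u$ commutes with $s$, each $N_\lambda$ is a direct summand of
$\Res^H_Q(N)$. Consequently
$$\chi_N(h)=\sum_\lambda\lambda\,\chi_{N_\lambda}(u)\in\Z[\zeta_m].\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{C-Section}

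Let $B$, $B'$, $M$, $V$ be as in Theorem \ref{thmC}. We regard $M$ as an
$\CO(G'\times G)$-module via $(g',g)x=g'xg^{-1}$, and denote its character by $\mu$.
For a finite-dimensional $K\tenO B$-module $U$, the space $M\otimes_BU$ is the space of
$G$-coinvariants of $M\tenO U$. Taking traces gives the usual formula
\begin{equation}\label{formula}
\Phi_M(\psi)(g')=\frac{1}{|G|}\sum_{g\in G}\mu(g',g)\,\psi(g)
\qquad\text{for all }\psi\in\Z\Irr(B),\ g'\in G',
\end{equation}
which holds equally for any other bimodule that is $\CO$-free of finite rank.

The following standard fact (see \cite[Proposition 3.1]{KL10}) is already presupposed
in the formulation of \cite[Theorem 1.5]{Li26}. It needs no hypothesis on the source,
and we include its proof for completeness.

\begin{Lemma}\label{L0}
The map $\Phi_M$ restricts to a bijective isometry $L^0(B)\cong L^0(B')$.
\end{Lemma}

\begin{proof}
By the definition of a stable equivalence of Morita type, $M$ and $M^*$ are projective
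on either side, and $M^*\otimes_{B'}M\cong B\oplus X$ and
$M\otimes_BM^*\cong B'\oplus X'$ for projective bimodules $X$ and $X'$. The character
of $M^*$ is $(g,g')\mapsto\mu(g'^{-1},g^{-1})$, so $\Phi_M$ and $\Phi_{M^*}$ are
adjoint by \eqref{formula}. Both send projective characters to projective characters.
Since $L^0(B)$ is the orthogonal complement in $\Z\Irr(B)$ of the projective characters
of $B$, and likewise for $B'$, they restrict to maps between $L^0(B)$ and $L^0(B')$.
The characters of $X$ and $X'$ vanish outside the $p'$-elements, so $\Phi_X$ is zero on
$L^0(B)$ and $\Phi_{X'}$ is zero on $L^0(B')$, again by \eqref{formula}. The two
restrictions are thus inverse to each other as well as adjoint, so they are isometries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $V$ is a source of $M$, the module $M$ is isomorphic to a direct summand of the
module induced from $V$ to $G'\times G$. By Proposition \ref{prop}, the values of $\mu$
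are fixed by $\Gamma$. Hence $\Phi_M$ commutes with $\Gamma$, by \eqref{formula}.
Statement (i) now follows from Lemmas \ref{crit} and \ref{L0}.

For (ii), by Lemma \ref{crit} it suffices to show that $\Phi$ commutes with $\Gamma$.
It does so on $L^0(B)$, where it agrees with $\Phi_M$. Let $\psi\in\Z\Irr(B)$ and
$\sigma\in\Gamma$, and put
$$\delta=\sigma\Phi(\psi)-\Phi(\sigma\psi)
=\bigl(\sigma\Phi(\psi)-\Phi(\psi)\bigr)-\Phi(\sigma\psi-\psi).$$
By \eqref{diff} and Lemma \ref{L0} we have $\delta\in L^0(B')$, and so
$\delta=\Phi(\eta)$ for some $\eta\in L^0(B)$. As $\sigma$ and $\Phi$ are isometries,
$$\langle\sigma\Phi(\psi),\delta\rangle
=\langle\Phi(\psi),\Phi(\sigma^{-1}\eta)\rangle
=\langle\psi,\sigma^{-1}\eta\rangle
=\langle\sigma\psi,\eta\rangle
=\langle\Phi(\sigma\psi),\delta\rangle.$$
Thus $\langle\delta,\delta\rangle=0$, and therefore $\delta=0$.
\end{proof}

\end{document}
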